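\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The dimension of the attractor of a low-order\\ coupled ocean-atmosphere model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chaotic attractors of the Lorenz-84 atmosphere coupled to Stommel's box ocean are studied for a small ratio $\eps$ of the time scales. Van Veen, Opsteegh and Verhulst found numerically that the ocean raises the Kaplan-Yorke dimension by almost two, but the correlation dimension by only about one. We prove that for all small $\eps$ the Kaplan-Yorke dimension is exactly the information dimension, and that its increase tends to two. There are two hypotheses. The ocean must be passive, meaning that the statistics and the extreme Lyapunov exponents of the coupled system approach those of a chaotic atmosphere, and the atmosphere must satisfy an explicit non-integrability condition. Feedback is allowed, and the hyperbolicity need not be uniform. Without feedback, passivity is proved. The theorem extends to any number of slow variables coupled to a three-dimensional flow. For linear relaxation equations driven by the Lorenz-63 attractor it holds unconditionally, for an open and dense set of forcing functions. The proof combines an entropy argument with the converse of Rademacher's theorem.
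\end{abstract}

\section{Introduction}

The ocean responds slowly to the weather, and averages out most of what it receives. Its fluctuations are therefore small, and one may wonder if they add to the number of active degrees of freedom of the climate at all. In a low-order model this number is the dimension of the attractor, and the question can be made precise.

Van Veen, Opsteegh and Verhulst \cite{vov} examined it in a system of five equations, adapted from Roebber \cite{roeb}, in which the Lorenz-84 atmosphere \cite{lor} drives Stommel's ocean \cite{stom} and receives a weak feedback. They computed a Kaplan-Yorke dimension of about $4.3$, against $2.4$ for the atmosphere alone. The correlation dimension rose only from $2.3$ to $3.4\pm0.2$, which they took as a sign that the dynamics makes little use of the ocean's directions. The Kaplan-Yorke dimension cannot settle this by itself. It is computed from Lyapunov exponents, and in general it is only an upper bound for the dimension of the invariant measure.

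That the bound is typically attained is the Kaplan-Yorke conjecture \cite{fkyy}. Equality is known on surfaces, and thereby for three-dimensional flows \cite{young}, and for systems with enough noise \cite{ly88}. For a relaxation equation driven by chaos it was predicted by Badii {\sl et al} \cite{badii}. The proofs available for such equations take a uniformly hyperbolic or expanding map as the driver. They include the work of Kaplan, Mallet-Paret and Yorke \cite{kmy}, Tsujii \cite{tsu} and Ren \cite{ren}, and that of Galli, Passaglia and Ulliana \cite{gpu}, who allow any number of driven variables. Li, Pan, Tong and Xu \cite{lptx} obtain the corresponding formula for non-integrable surface repellers. Feedback is treated by Castorrini and Liverani \cite{cl}, who find absolutely continuous measures for maps with one expanding and one slow variable. We know of no result for a given slow-fast system whose fast part is non-uniformly hyperbolic, as the Lorenz-84 model is expected to be.

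Here we prove such a result, with feedback and with any number of slow variables. For the model of \cite{vov} it says that, in the passive regime and under a non-integrability condition, the invariant measure has exactly the Kaplan-Yorke dimension once the ocean is slow enough. Both ocean variables count in full. This is so although, as we will see, the atmosphere effectively forces the ocean through a single signal.

The proof has two parts. First the strong stable direction is factored out. The unstable manifolds then overlap, and if they cross in enough directions the quotient measure cannot be singular. Looking at the slopes of overlapping curves is an idea of Ledrappier \cite{led92} and Tsujii \cite{tsu}, and a quantitative condition that the slopes avoid hyperplanes is used in \cite{gpu}. We need no quantitative condition, thanks to two theorems on Lipschitz functions, due to Alberti and Marchese \cite{am} and to De Philippis and Rindler \cite{dpr}. Secondly, we show that these crossings do occur. A slow variable can store very little information per unit of time, so it cannot keep the different pasts of the atmosphere apart. This step is in the spirit of Ledrappier's invariance principle \cite{led86}.

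In short, the small variability of the ocean does not lower the dimension of the invariant measure. The hypotheses are not verified here for the Lorenz-84 model, for which they include the existence of a chaotic measure. Section~\ref{oneway} contains a case in which all of them are established.

\section{The Lorenz-84 model}

We write $X=(x,y,z)$, and $\dot X=L(X)$ for the equations
\begin{equation}\label{l84}
\dot x=-y^2-z^2-ax+aF,\qquad \dot y=xy-bxz-y+G,\qquad \dot z=bxy+xz-z,
\end{equation}
with $a=1/4$ and $b=4$. The rest of this section applies to any smooth vector field $L$ on $\R^3$.

All invariant measures will be probability measures with compact support. An ergodic measure is {\sl SRB} if it has a positive Lyapunov exponent and its conditional measures on unstable manifolds are absolutely continuous. The latter holds if and only if the entropy is the sum of the positive exponents \cite{ly}. We call $\nu$ a {\sl chaotic measure} of $L$ if it is SRB, with exponents $\lambda_+>0>\lambda_-$ such that $\lambda_++\lambda_-<0$. The third exponent is zero. The dimension $2.4$ quoted above corresponds to $\lambda_+\approx0.4|\lambda_-|$.

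Let $X$ be $\nu$-typical, and let $X'$ be typical for the conditional measure on the strong stable manifold of $X$. We call $(X,X')$ a {\sl stable pair}. Let $e(t)$ and $e'(t)$ be non-zero solutions of the variational equation along $X_t$ and $X'_t$ that lie in the unstable directions. By section~\ref{asym}, they can be scaled so that
\begin{equation}\label{tau}
e'(t)-e(t)-\tau L(X_t)=O(e^{\kappa t})\qquad(t\to\infty)
\end{equation}
for a number $\tau$ and any $\kappa$ with $\lambda_++\lambda_-<\kappa<0$. For a $C^2$ function $u$ put
\begin{equation}\label{mu}
m_u(X,X')=\lim_{t\to\infty}\left(\int_{-\infty}^t\big(\nabla u(X'_s)\cdot e'(s)-\nabla u(X_s)\cdot e(s)\big)\,ds-\tau u(X_t)\right).
\end{equation}
The limit exists, since the time derivative of the bracket is $O(\|u\|_{C^2}e^{\kappa t})$. We call $u$ {\sl degenerate} if $m_u=0$ for almost all stable pairs.

Thus $m_u$ measures how the response of $\int u\,dt$ to an unstable perturbation depends on the past of the orbit. Time derivatives $u=L\cdot\nabla U$ are degenerate. For $u=1$ we get $-\tau$, the derivative of the temporal distance function, and non-degeneracy is a form of the non-integrability condition of Dolgopyat \cite{dol}. Degeneracy is exceptional, in the following sense.

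\begin{proposition}\label{rare}
Among the $C^2$ functions on a large closed ball, the degenerate ones form a closed subspace of infinite codimension.
\end{proposition}

\begin{proof}
Each $m_u(X,X')$ is a bounded linear functional of $u$, so the subspace is closed. Being separable, it is annihilated by the functionals of almost all stable pairs. It is therefore enough to show that the functionals $m_u(X,X^i)$ are independent, for typical points $X^1,\dots,X^l$ on the local stable manifold of $X$.

Fix $0<\eta<|\kappa|/2$. This manifold is transverse to the flow. Its points within distance $e^{-\eta k}$ of $\{X_t:k\le t\le k+1\}$ are thus covered by a bounded number of arcs of length $O(e^{-\eta k})$. The conditional measure has positive dimension, so Egorov's theorem and the Borel-Cantelli lemma give $|X_t-X^i|\ge e^{-\eta t}$ for large $t$. Up to a factor two, the same holds for the orbits of $X^1,\dots,X^l$, which approach that of $X$ at a faster rate.

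Take $u_r(Y)=g((Y-X^i)/r)$, where $g$ is a bump function with $\int\nabla g(sL(X^i))\cdot e^i(0)\,ds=1$, and let $r\to0$. The passage of $X^i$ through the support of $u_r$ at time zero contributes $1+o(1)$ to \eqref{mu}. All other passages, by any of the orbits, occur at times tending to $\pm\infty$. One at a negative time lasts $O(r)$ and contributes at most a constant times the length of the unstable vector, and these lengths are summable. Those at positive times occur after a time $t_r$ with $e^{-\eta t_r}=O(r)$, and together contribute $O(r^{-2}e^{\kappa t_r})=o(1)$. Hence $m_{u_r}(X,X^k)$ tends to $1$ if $k=i$, and to $0$ otherwise.
\end{proof}

\section{The coupled equations}\label{coupled}

In the model of \cite{vov}, the forcing terms in \eqref{l84} are $F=F_0+F_1T$ and $G=G_0+G_1(T_{av}-T)$, with $F_0=8$, $G_0=1$, $T_{av}=30$ and $(F_1,G_1)\in[0,0.1]^2$. The temperature and salinity differences of the ocean obey
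\begin{align}
\dot T&=\eps\big(k_a(\gamma x-T)-|f|T-k_wT\big),\label{T}\\
\dot S&=\eps\big(\delta_0+\delta_1(y^2+z^2)-|f|S-k_wS\big),\qquad f=\omega T-\xi S.\label{S}
\end{align}
We have taken a factor $\eps$ out of the constants. With
\[
\gamma=30,\quad k_a=1.8,\quad k_w=0.18,\quad\omega=1.3,\quad\xi=11,\quad\delta_0=7.8\cdot10^{-3},\quad\delta_1=9.6\cdot10^{-4},
\]
the original model is the case $\eps=10^{-4}$. We consider the temperature driven circulation, $f>0$.

The ocean seems to receive two signals, $x$ and $y^2+z^2$. However, the first equation of \eqref{l84} expresses one in terms of the other and a time derivative. Put $c=a\delta_1/(k_a\gamma)$ and $Z=S+\eps\delta_1x+cT$. Then $\dot Z=\eps M(T,S)$, where
\[
M=\delta_0+a\delta_1(F_0+F_1T)-(f+k_w)S-c(k_a+k_w+f)T
\]
contains no atmospheric variable. The second ocean direction is reached only through the first, at a higher order in $\eps$. This suggests the coordinates $w=(T/\eps,Z/\eps^2)$, in which
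\begin{equation}\label{resc}
\dot w_1=k_a\gamma x-(k_a+k_w+f)T,\qquad\dot w_2=M(T,S)/\eps,
\end{equation}
with $T=\eps w_1$ and $S=\eps^2w_2-\eps\delta_1x-c\eps w_1$. The right hand side may be large, but its derivatives with respect to $(X,w)$ stay bounded. As $\eps\to0$ and $(T,S)\to(T_*,S_*)$, the Jacobian of the coupled system tends to that of
\begin{equation}\label{limit}
\dot X=L(X),\qquad\dot w=\psi(X)+Nw,
\end{equation}
where $L$ is taken at $T=T_*$ and
\begin{equation}\label{psiN}
\psi=\begin{pmatrix}k_a\gamma x\\-\delta_1M_Sx\end{pmatrix},\qquad N=\begin{pmatrix}0&0\\\beta&0\end{pmatrix},\qquad\beta=M_T-cM_S.
\end{equation}
The partial derivatives of $M$ are evaluated at $(T_*,S_*)$. Using $a\delta_1=ck_a\gamma$, we find
\begin{equation}\label{beta}
\beta=-\omega S_*-c\big(k_a(1-\gamma F_1)+\omega T_*+\xi S_*+c\xi T_*\big).
\end{equation}

\section{Chaotic attractors}

For an ergodic measure $\mu$ on $\R^n$ with exponents $\lambda_1\ge\dots\ge\lambda_n$, put
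\[
D(\mu)=n-1+\frac{\lambda_1+\dots+\lambda_{n-1}}{|\lambda_n|}.
\]
When this number lies between $n-1$ and $n$, it is the Kaplan-Yorke dimension. We say that $\mu$ {\sl satisfies the Kaplan-Yorke formula} if
\[
\lim_{r\to0}\frac{\log\mu(B(q,r))}{\log r}=D(\mu)\qquad\text{for $\mu$-almost every }q.
\]
The information dimension and the Hausdorff dimension of $\mu$ then equal $D(\mu)$ \cite{young}.

Consider SRB measures $\mu_j$ of the coupled model, with $\eps_j\to0$ and convergent coupling parameters, supported in a fixed compact subset of $\{f>0\}$. Borrowing a term from \cite{vov2}, we call the sequence {\sl passive} if
\begin{enumerate}
\item $\mu_j$ tends weakly to the product of a point mass at some $(T_*,S_*)$ and a chaotic measure $\nu$ of the Lorenz-84 model at $T=T_*$;
\item $\lambda_1(\mu_j)\to\lambda_+$ and $\lambda_5(\mu_j)\to\lambda_-$.
\end{enumerate}
The coupling parameters need not tend to zero, and the slow exponents may have either sign.

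\begin{theorem}\label{model}
Let $\mu_j$ be passive, and suppose that no non-zero linear combination of $1$ and $x$ is degenerate for $\nu$. Then $\mu_j$ satisfies the Kaplan-Yorke formula for all large $j$, and $D(\mu_j)\to D(\nu)+2$.
\end{theorem}

The hypothesis says that the vectors $(\tau,m_x)$ of the stable pairs are not almost all on one line through the origin. It concerns the uncoupled atmosphere only.

The theorem also bears on the correlation dimension. By Egorov's theorem, for each $\theta>0$ there is a set of measure above $1-\theta$ on which $\mu_j(B(q,r))\le r^{D(\mu_j)-\theta}$ for all small $r$, uniformly. Restricted to this set, $\mu_j$ has correlation dimension at least $D(\mu_j)-\theta$. Under our hypotheses, a lower measured value must come from finite resolution or from states of arbitrarily small probability.

Theorem~\ref{model} is a case of a general statement. Let $n=3+d$, and let $v$ be a vector field of the form \eqref{limit} on $\R^3\times\R^d$, with $N$ nilpotent. Let $\nu$ be a chaotic measure of $L$, and let $v_j$ be smooth vector fields with SRB measures $\mu_j$. We assume that the $X$-components $L$ and $v_j^X$, and the first and second derivatives of $v$ and $v_j$, are bounded uniformly in $j$.

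\begin{theorem}\label{general}
Suppose that
\begin{enumerate}
\item[(A)] the $X$-marginal of $\mu_j$ tends to $\nu$, and for every $R$ the supremum of $|v_j^X-L|+\|Dv_j-Dv\|$ over $B(q,R)$ tends to zero in $\mu_j$-probability;
\item[(B)] $\lambda_1(\mu_j)\to\lambda_+$ and $\lambda_n(\mu_j)\to\lambda_-$;
\item[(C)] $\p\psi-\alpha$ is not degenerate, whenever the number $\alpha$ and the row vector $\p$ satisfy $\p N=0$ and $(\alpha,\p)\ne0$.
\end{enumerate}
Then $\mu_j$ satisfies the Kaplan-Yorke formula for all large $j$, and $D(\mu_j)\to D(\nu)+d$. If $N=0$ and $|v_j-v|\to0$ in $\mu_j$-probability, then (C) is needed only for $\alpha=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{model}]
Multiply $\dot X$, $\dot w_1$ and $M$ by smooth cut-off functions of $(X,T)$, $(x,T,S)$ and $(T,S)$, respectively, equal to one near the supports. In the coordinates $(X,w)$ this gives the required bounds. It does not affect the measures, their exponents or their dimensions. Conditions (A) and (B) follow from passivity, with $\psi$ and $N$ given by \eqref{psiN} near the support of $\nu$.

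The average of \eqref{S} vanishes, so $(f_*+k_w)S_*\ge\delta_0$, where $f_*=\omega T_*-\xi S_*>0$. Hence $S_*$ and $T_*$ are positive. We have $k_a(1-\gamma F_1)\ge-3.6$, so \eqref{beta} is negative if $\omega T_*\ge3.6$. Otherwise $S_*>\delta_0/3.78>2\cdot10^{-3}$, and \eqref{beta} is negative because $c<5\cdot10^{-6}$. Thus $\p N=0$ forces $\p_2=0$, and (C) is the hypothesis of the theorem.
\end{proof}

The next two sections contain the proof of Theorem~\ref{general}.

\section{Strong stable leaves}\label{leaves}

In this section $v$ is any smooth vector field on $\R^n$ with bounded first and second derivatives, and $\mu$ is an SRB measure with
\begin{equation}\label{bunch}
\lambda_n<\lambda_{n-1}-\lambda_1.
\end{equation}
We choose the unit of time so that the time-one map $\Phi$ is ergodic. All but countably many choices will do \cite{ps}, so one unit serves for a whole sequence of measures. Write $q_k=\Phi^k(q)$, $A^k=D\Phi^k$ and $A=A^1$, and let $B$ bound $\|D\Phi^{\pm1}\|$ and $\|D^2\Phi\|$. Let $E(q)$ be the Oseledets line of $\lambda_n$. Square brackets denote classes in $\R^n/E(q)$, and $\bar A^k(q)$ is the map induced on these quotients.

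\subsection{Blocks}

Fix rates $\chi_+>0\ge\chi_0$, $\chi_-$ and $\kappa$ with $\chi_-+\chi_+<\kappa<\chi_0$. For now, $(\chi_+,\chi_0,\chi_-)=(\lambda_1,\lambda_{n-1},\lambda_n)$. Take $\eta>0$ much smaller than the gaps in these inequalities, and let $\eta'$ stand for fixed multiples of $\eta$. The {\sl block} $K_C$ is the set of regular points $q$ in the support such that, for all $s,k\ge0$,
\begin{equation}\label{block}
e^{-\chi_+k}\|A^k(q_s)\|,\quad e^{-\chi_-k}\|A^k(q_s)|_E\|,\quad e^{\chi_0k}\|\bar A^k(q_s)^{-1}\|\quad\le\quad Ce^{\eta(s+k)}.
\end{equation}
Constants called $C_1$ depend only on $C$, $B$ and the rates.

\begin{lemma}\label{max}
Let $a_k$ be a subadditive cocycle with $a_1\le B$, and let $\int(a_l/l-\chi)^+d\mu\le\eta\theta$ for some $l$. Then, outside a set of measure $\theta$,
\[
a_k(q_s)\le\chi k+\eta(s+k)+2l(B+|\chi|)\qquad\text{for all }s,k\ge0.
\]
\end{lemma}

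\begin{proof}
Put $g=(a_l/l-\chi)^+$. Cut $[s,s+k)$ into pieces of length $l$ and two remainders, and average over the $l$ ways of doing so. This gives $a_k(q_s)\le\chi k+\sum_{i<s+k}g(q_i)+2l(B+|\chi|)$. By the maximal ergodic inequality, the sum is at most $\eta(s+k)$ for all $s+k$, outside a set of measure $\theta$.
\end{proof}

With Kingman's theorem this gives $\mu(K_C)\to1$ as $C\to\infty$. By \eqref{block}, the images of $E(q)^\perp$ keep an angle of at least $e^{-2\eta k}/C_1$ with $E(q_k)$. The stable manifold theorem \cite{ruelle} therefore applies with uniform constants. Through each $q\in K_C$ passes a {\sl local leaf}, tangent to $E(q)$, of length $\rho_0=1/C_1$ on either side and of curvature at most $C_1$. Its tangent vectors shrink by a factor $C_1e^{(\chi_-+\eta')k}$ or better under $\Phi^k$. The preimages of the local leaves along the orbit make up the {\sl leaf} $W(q)$. It carries a conditional measure $\mu_q$, which is locally finite and defined up to a factor.

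We use the following results of Ledrappier and Young \cite[part II]{ly}. The measures $\mu_q$ have a pointwise dimension $\sigma$. The other negative exponents have partial dimensions $\sigma_i\in[0,1]$, and the entropy equals $\sigma|\lambda_n|+\sum\sigma_i|\lambda_i|$. The upper pointwise dimension of $\mu$ is at most $\sigma+\sum\sigma_i$ plus the number of non-negative exponents. Since $\mu$ is SRB, the entropy formula reads $\sigma|\lambda_n|=\sum_{i<n}\lambda_i+\sum(1-\sigma_i)|\lambda_i|$. It follows that
\begin{equation}\label{LY}
\sigma|\lambda_n|\ge\lambda_1+\dots+\lambda_{n-1},\qquad\limsup_{r\to0}\frac{\log\mu(B(q,r))}{\log r}\le D(\mu).
\end{equation}

\subsection{Asymptotic vectors}\label{asym}

\begin{lemma}\label{dich}
Let $q\in K_C$ and $R=\sup_ke^{-(\kappa-2\eta)k}|r_k|<\infty$. The equation $d_{k+1}=A(q_k)d_k+r_k$ has solutions with $\|d\|=\sup_ke^{-\kappa k}|d_k|<\infty$. They all satisfy $|[d_0]|\le C_1R$ and $\|d\|\le C_1(|d_0|+R)$.
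\end{lemma}

\begin{proof}
Non-zero homogeneous solutions in the quotient are at least of order $e^{(\chi_0-\eta)k}$. So we must take $[d_k]=-\sum_{i\ge k}\bar A^{i+1-k}(q_k)^{-1}[r_i]$, which is bounded by $C_1Re^{(\kappa-\eta)k}$. The orthogonal projection of $d_k$ on $E(q_k)$ then solves a scalar equation with a forcing of that size. Summing it forwards with the second bound in \eqref{block} gives the result.
\end{proof}

We need two estimates near the orbit of $q\in K_C$. If $|q'_k-q_k|\le Re^{(\chi_-+\eta')k}$ for all $k$, and $p$ is any point, then
\begin{equation}\label{gron}
\|A^k(q')\|\le C_2e^{(\chi_++\eta)k},\qquad\min(1,|p_k-q_k|)\le C_1|p-q|e^{(\chi_++3\eta)k},
\end{equation}
where $C_2$ also depends on $R$. The first follows from variation of constants and Gronwall's inequality, as $\sum e^{\eta k}\|A(q'_k)-A(q_k)\|$ converges. The same argument gives $|p_k-q_k|\le C_1|p-q|e^{(\chi_++\eta)k}$ up to and including the first $k$ with $|p_k-q_k|>e^{-2\eta k}$. From then on, the right hand side of the second estimate exceeds one.

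For $q'\in W(q)$ and a vector $e'$ at $q'$, we can now define
\begin{align}
J(q',q)e'&=\lim_{k\to\infty}\bar A^k(q)^{-1}[A^k(q')e']\nonumber\\
&=[e']+\sum_{k\ge0}\bar A^{k+1}(q)^{-1}\big[(A(q'_k)-A(q_k))A^k(q')e'\big].\label{J}
\end{align}
The terms of the series are $O(e^{(\kappa-\chi_0)k})$, with a constant that depends only on $C_2$, $R$ and $C_1$. Call $e'$ and a vector $e$ at $q$ {\sl asymptotic} if $A^k(q')e'-A^k(q)e=O(e^{\kappa k})$. This is an equivalence relation, preserved by the flow. It holds if and only if $J(q',q)e'=[e]$. One direction is immediate from the limit in \eqref{J}. For the other, apply Lemma~\ref{dich} with $r_k=(A(q'_k)-A(q_k))A^k(q')e'$. Then $e'-d_0$ is asymptotic to $e'$, and so is any vector in its class.

For the flow of $L$, this shows that $e'(0)$ is asymptotic to a combination of $e(0)$ and $L(X)$. The coefficient of $e(0)$ is not zero, because $e'(t)$ grows exponentially. This proves \eqref{tau}.

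\subsection{The projection along the leaves}

For a point $q^\circ$, a unit vector $\mathbf n$ and a small $\rho>0$, let $U$ be the set of $q\in K_C$ with $|q-q^\circ|<\rho$ and $\angle(E(q),\mathbf n)<1/10$. Let $\Sigma$ be the hyperplane through $q^\circ$ orthogonal to $\mathbf n$. The local leaf of $q\in U$ meets $\Sigma$ in a single nearby point $\pi(q)$. By \eqref{J}, $J(\pi(q),q)e'$ differs from $[e']$ by at most $C_1\rho|e'|$. Hence every vector $e$ at $q$ is asymptotic to exactly one vector $P(q)e$ tangent to $\Sigma$ at $\pi(q)$. The linear map $P(q)$ has kernel $E(q)$.

\begin{lemma}\label{lip}
If $\rho$ is small, then $\pi$ is Lipschitz on $U$. If $p\to q$ in $U$ and $(p-q)/t\to e$ as $t\to0$, then $(\pi(p)-\pi(q))/t\to P(q)e$.
\end{lemma}

\begin{proof}
Put $\delta=|p-q|$, $\Delta_k=\pi(q)_k-q_k$ and $\Delta'_k=\pi(p)_k-p_k$. Both sequences are bounded by $C_1\rho e^{(\chi_-+\eta')k}$, so $d_k=\Delta'_k-\Delta_k$ has $\|d\|<\infty$. We have $\Delta_{k+1}=G_k\Delta_k$ with $G_k=\int_0^1A(q_k+s\Delta_k)\,ds$, and likewise $\Delta'_{k+1}=G'_k\Delta'_k$. So $d_k$ solves the equation of Lemma~\ref{dich} with
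\[
r_k=(G_k-A(q_k))d_k+(G'_k-G_k)\Delta'_k.
\]
Now $\|G'_k-G_k\|\le2B(\min(1,|p_k-q_k|)+|d_k|)$, and \eqref{gron} gives
\[
|r_k|\le C_1\rho e^{(\chi_-+\eta')k}\big(|d_k|+\delta e^{(\chi_++\eta')k}\big).
\]
Since $\chi_-+\chi_+<\kappa$, this means $R\le C_1\rho(\|d\|+\delta)$. The vector $\pi(p)-\pi(q)=d_0+p-q$ is nearly orthogonal to $E(q)$, so its length is at most $2(|[d_0]|+\delta)\le C_1(R+\delta)$. Lemma~\ref{dich} now yields $\|d\|\le C_1\delta+C_1\rho\|d\|$, and therefore $\|d\|\le C_1\delta$ for small $\rho$. The case $k=0$ is the Lipschitz bound. Dividing $|d_k|\le C_1\delta e^{\kappa k}$ by $t$, we see that any limit of $(\pi(p)-\pi(q))/t$ is asymptotic to $e$. So it equals $P(q)e$.
\end{proof}

\subsection{A criterion for the Kaplan-Yorke formula}

Let $E^{cu}(q)$ be the sum of the unstable space and the direction of the flow. We call $\mu$ {\sl spanning} if every set of full measure contains points $q^1,\dots,q^{n-1}$ on one leaf, with vectors $e^i\in E^{cu}(q^i)$, such that the $J(q^i,q^1)e^i$ are linearly independent.

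\begin{theorem}\label{crit}
A spanning SRB measure with \eqref{bunch} satisfies the Kaplan-Yorke formula.
\end{theorem}

We use two results on a finite measure $m$ on a Euclidean space. Alberti and Marchese \cite[Theorem 1.1]{am} construct a Borel field of subspaces $V(m,\cdot)$ with two properties. Every Lipschitz function is differentiable along $V(m,\cdot)$ almost everywhere, and there is a Lipschitz function $g$ which, at almost every point, has no derivative in any direction outside $V(m,\cdot)$. De Philippis and Rindler \cite[Theorem 1.14]{dpr} show that a measure for which every Lipschitz function is differentiable almost everywhere is absolutely continuous. Hence $m$ is absolutely continuous on the set where $V(m,\cdot)$ is the whole space.

\begin{proof}
Take $C$ with $\mu(K_C)>1-1/n$. Choose finitely many sets $U$ as above, such that the corresponding sets with half the radius and half the angle cover $K_C$. For each $U$, let $m=\pi_*(\mu|_U)$. We claim that
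\begin{equation}\label{incl}
P(q)E^{cu}(q)\subset V(m,\pi(q))\qquad\text{for almost every }q\in U.
\end{equation}
Extend $\pi$ to a Lipschitz map on $\R^n$, and let $g$ be the function just described. Being SRB and invariant under the flow, $\mu$ is an average of absolutely continuous measures on manifolds tangent to $E^{cu}$. On such a manifold, almost every $q\in U$ is a density point of $U$ and a point of differentiability of $g\circ\pi$. A curve $q(t)$ in the manifold, with velocity $e$ at $q(0)=q$, stays within $o(t)$ of $U$. By Lemma~\ref{lip},
\[
g(\pi(q)+tP(q)e)=g(\pi(q(t)))+o(t).
\]
So $g$ has a derivative in the direction $P(q)e$, which proves \eqref{incl}.

Suppose that $V(m,\cdot)$ is a proper subspace almost everywhere, for every $U$. Consider the points whose orbits avoid the null sets where this or \eqref{incl} fails, and which visit $K_C$ with frequency $\mu(K_C)$. They form a set of full measure, so we can take the points $q^i$ of the definition in it. At arbitrarily large times $k$, all the $q^i_k$ lie in $K_C$. Their distances along the leaf tend to zero. So at some time they lie in one set $U$ and have the same projection. The vectors $P(q^i_k)A^k(q^i)e^i$ are independent, because asymptotic vectors have the same image under $P$. By \eqref{incl} they lie in a proper subspace of an $(n-1)$-dimensional space, a contradiction.

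Thus there is a set $U'\subset U$ of positive measure for which $\pi_*(\mu|_{U'})$ is absolutely continuous. The conditional measures of $\mu|_{U'}$ on the fibres of $\pi$ are restrictions of the $\mu_q$, and have lower pointwise dimension at least $\sigma$. The map $q\mapsto(\pi(q),q\cdot\mathbf n)$ is Lipschitz, and bi-Lipschitz on each fibre. On a product space, the lower pointwise dimension of a measure is at least that of its marginal plus that of its conditional measures \cite[part II, Lemma 11.3.1]{ly}. So $\mu|_{U'}$ has lower pointwise dimension at least $n-1+\sigma$. The same holds for $\mu$, on $U'$ by the density theorem and almost everywhere by ergodicity. Now \eqref{LY} completes the proof.
\end{proof}

\section{The slow limit}

We return to Theorem~\ref{general}, and show that $\mu_j$ is spanning for large $j$. From now on $(\chi_+,\chi_0,\chi_-)=(\lambda_+,0,\lambda_-)$. The limit in \eqref{J} does not depend on this choice.

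\subsection{The limit system}

The flow \eqref{limit} is affine in $w$, so its tangent maps depend on $X$ only. With respect to $\nu$ their exponents are $\lambda_+$, $\lambda_-$ and zero, the last with multiplicity $d+1$. Blocks, leaves and the maps $J$ are defined as before. Up to translation in $w$, a leaf is determined by its projection, which is a strong stable manifold of $L$. We identify the two, and give the leaf the conditional measure $\nu_X$. Let $\hat e(X)$ span the unstable line of \eqref{limit}. Let $V(X)$ be the smallest subspace of $\R^n/E(X)$ that contains $J(X',X)\hat e(X')$ for $\nu_X$-almost every $X'$.

\begin{lemma}\label{span}
Under (C), $V(X)$ is the whole quotient for almost every $X$. If $N=0$ and (C) holds for $\alpha=0$, then $V(X)$ and $[v]$ together span the quotient.
\end{lemma}

\begin{proof}
The field $V$ is invariant under the flow and under the maps $J$. The second invariance and the definition give $[\hat e(X)]\in V(X)$ almost everywhere. So a covector $\zeta=(\zeta_X,\p)$ that annihilates $V(X)$ vanishes on the stable and unstable lines. It is then determined by $\p$ and $\alpha=\zeta_X(L)+\p\psi$. Let $\Lambda(X)$ be the space of these pairs $(\alpha,\p)$. The adjoint equation $\dot\zeta=-\zeta Dv$ becomes
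\[
\dot{\p}=-\p N,\qquad\dot\alpha=-\p N\psi.
\]
Suppose that $\Lambda\ne0$. The space of $\p$-components of $\Lambda(X_k)$ evolves under the unipotent matrix $e^{-N}$. Its Pl\"ucker coordinates are polynomials in $k$, so it converges to an invariant subspace. By Poincar\'e recurrence it is invariant already, and so it is invariant under $N$. If it is not zero, it contains a non-zero $\p$ with $\p N=0$. In either case $\Lambda(X)\cap\{\p N=0\}\ne0$. On this intersection the adjoint flow is the identity, so by ergodicity it is independent of $X$. Fix a non-zero $(\alpha,\p)$ in it, and let $\zeta_t$ be the corresponding solution along $X_t$. This solution has Lyapunov exponent zero.

Take a stable pair, and let $\hat e(t)$ and $\hat e'(t)$ be the unstable solutions whose $X$-components satisfy \eqref{tau}. Since $\p N=0$, applying $\p$ to the $w$-component of $\hat e(t)$ gives $\int_{-\infty}^t\p D\psi(X_s)e(s)\,ds$, and similarly for $\hat e'(t)$. As $\zeta_t(\hat e(t))=0$, we get from \eqref{J} and \eqref{tau}
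\begin{align*}
0&=\zeta_0\big(J(X',X)\hat e'(0)\big)=\lim_{k\to\infty}\zeta_k\big(\hat e'(k)-\hat e(k)\big)\\
&=\lim_{k\to\infty}\left(\tau\big(\alpha-\p\psi(X_k)\big)+\int_{-\infty}^k\p\big(D\psi(X'_s)e'(s)-D\psi(X_s)e(s)\big)\,ds\right).
\end{align*}
The last limit is $m_{\p\psi-\alpha}(X,X')$, which contradicts (C). If $N=0$, then $\alpha=\zeta(v)$. The same argument, applied to the covectors that also annihilate $v$, proves the second statement.
\end{proof}

\subsection{Convergence of the leaves}

That convergence of exponents gives uniform Pesin blocks is known in other settings; see \cite{ltty} and the work of Buzzi, Crovisier and Sarig \cite{bcs}. We include the short argument needed here.

\begin{lemma}\label{conv}
The exponents $\lambda_2(\mu_j),\dots,\lambda_{n-1}(\mu_j)$ tend to zero. For each $\theta>0$ there is a $C$ such that $\mu_j(K_C)>1-\theta$ for large $j$. Moreover, let $q^j$ and $X$ be random points with laws $\mu_j$ and $\nu$, such that the $X$-coordinate of $q^j$ tends to $X$ almost surely. In coordinates centred on the orbits of $q^j$ and $(X,0)$, the following converge in probability to their counterparts for \eqref{limit}:
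\begin{enumerate}
\item[(i)] the maps $\Phi_j^k$, for each $k\in\mathbb Z$, in the $C^1$ sense on bounded sets;
\item[(ii)] the Oseledets lines of $\lambda_1$ and $\lambda_n$;
\item[(iii)] the leaves, in the $C^1$ sense on compact arcs.
\end{enumerate}
On such an arc, tangent vectors shrink under $\Phi_j^k$ by a factor $R_je^{(\lambda_-+\eta')k}$ or better, where $R_j$ is bounded in probability.
\end{lemma}

\begin{proof}
The supremum in (A) is bounded and $\mu_j$ is invariant. So its integral along a finite piece of the orbit of $q^j$ tends to zero in mean, and Gronwall's inequality gives (i). The orbits themselves may drift apart in $w$, but $Dv$ does not depend on $w$.

The sum of all exponents is the mean divergence, and tends to $\lambda_++\lambda_-$. Also $\lambda_1+\lambda_2\le l^{-1}\int\log\|\wedge^2A_j^l\|\,d\mu_j$ for every $l$, so $\limsup(\lambda_1+\lambda_2)\le\lambda_+$. With (B), the middle exponents tend to zero.

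In the next estimates, $\approx$ means that the difference tends to zero in $L^1(\mu_j)$ if first $j\to\infty$ and then $l\to\infty$. By (i) and Kingman's theorem,
\[
\tfrac1l\log\|A_j^l\|\approx\lambda_+,\qquad\tfrac1l\log\|(A_j^l)^{-1}\|\approx-\lambda_-,\qquad\tfrac1l\log\|\wedge^2(A_j^l)^{-1}\|\approx-\lambda_-.
\]
The function $l^{-1}\log\|A_j^l|_E\|$ is at least $-l^{-1}\log\|(A_j^l)^{-1}\|$, and its mean $\lambda_n(\mu_j)$ tends to $\lambda_-$. So it is $\approx\lambda_-$. Finally,
\[
\|(\bar A_j^l)^{-1}\|\le\|\wedge^2(A_j^l)^{-1}\|\,\|A_j^l|_E\|,
\]
so the positive part of $l^{-1}\log\|(\bar A_j^l)^{-1}\|$ is $\approx0$. Lemma~\ref{max} now gives the uniform blocks. The argument for $E$, with time reversed, shows that the line of $\lambda_1$ contracts exponentially under $\Phi_j^{-k}$, with uniform constants, outside a set of small measure.

Pass to a subsequence along which (i) holds almost surely. Along indices for which these uniform bounds hold at $q^j$, any limit of the lines in (ii) contracts exponentially, backwards or forwards, under the limit flow. So it is the unstable or the stable line of that flow. The local leaves have bounded curvature, and any limit of them contracts exponentially, so it lies in $W(X)$. This proves (ii), and (iii) for local leaves. Given a compact arc of $W(X)$, fix $C$ large and then $k$ large. With probability close to one, $q^j_k\in K_C$ and the $k$-th image of the arc is shorter than $\rho_0/2$. Pulling back the local leaf at $q^j_k$ gives (iii) and the last statement.
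\end{proof}

In particular, \eqref{bunch} holds for large $j$, and $D(\mu_j)\to D(\nu)+d$.

\subsection{Random arcs}

It remains to show that the conditional measures on the leaves converge. This does not follow from weak convergence, since the ocean might keep a record of the past of the atmosphere. To exclude this by an entropy argument, we cut the leaves at random, in a way that passes to the limit.

The construction applies to each $\mu_j$ and to the limit system. Choose $q$ at random. For each $k\in\mathbb Z$, place an independent Poisson process on $W(q_k)$, of unit intensity with respect to arc length. Pull its points back to $W(q)$, and call them the cuts of index $k$. Let $I^l$ be the arc around $q$ between the nearest cuts of index at least $-l$, and put $I=I^0$.

The cuts of non-negative index form a Poisson process with density
\[
\varrho=\sum_{k\ge0}\|A^k|_{TW}\|\ge1.
\]
This density is bounded on compact arcs. Its integral over either side of $q$ is infinite, since the orbit returns to a block infinitely often. So $I$ is a compact arc, and the length of each side is dominated by a unit exponential variable. An arc with end points $s$ and $s'$ occurs with probability density $\varrho(s)\varrho(s')\exp(-\int_s^{s'}\varrho)$, wherever $q$ lies inside it. Given $I$, the law of $q$ is therefore the normalised restriction $m_I$ of $\mu_q$ to $I$.

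For a probability measure $m$ on $I$, let $\Psi(I,m)$ be the expected entropy, with respect to $m$, of the partition of $I$ by the cuts of index $-1$. It is at most the expected number of these cuts, so $\Psi\le B|I|$.

\begin{lemma}\label{ent}
$\E\,\Psi(I,m_I)=\sigma|\lambda_n|$.
\end{lemma}

\begin{proof}
The variables $-\log(\mu_q(I^{l+1})/\mu_q(I^l))$ form a stationary sequence with mean $\E\,\Psi(I,m_I)$. By the ergodic theorem, $-l^{-1}\log m_I(I^l)$ converges in $L^1$. The pair $(q,I^l)$ is the image under $\Phi^l$ of a pair with the law of $(q,I)$. So both sides of $I^l$ have length $e^{l\lambda_n+o(l)}$, in probability. As $\mu_q$ has pointwise dimension $\sigma$, the limit is $\sigma|\lambda_n|$.
\end{proof}

Orient $I$ by the toss of a coin, and parametrise it by $[0,1]$ with constant speed. Let $t\in[0,1]$ be the position of $q$, and regard $m_I$ as a measure on $[0,1]$. Let $Y$ consist of this $C^1$ curve, up to translation in $w$, and the density of the cuts of index $-1$ along it. Then $\Psi$ is a function of $(Y,m)$. It is continuous for the weak topology on $m$, because the cuts almost surely avoid the atoms of $m$. We write $Y_j,t_j,m_j$ for the variables of $\mu_j$, and $Y,t,m_I$ for those of the limit system.

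\begin{lemma}\label{collapse}
$(Y_j,m_j)$ converges in law to $(Y,m_I)$.
\end{lemma}

\begin{proof}
By Skorokhod's representation we can apply Lemma~\ref{conv}. The leaves and the densities $\varrho$ converge on compact arcs, so $(Y_j,t_j)\to(Y,t)$ in law. Pass to a subsequence along which $(Y_j,t_j,m_j)\to(Y,t,\tilde m)$. Given $(Y_j,m_j)$, the law of $t_j$ is $m_j$, and this property survives the limit. Hence $\E(\tilde m\,|\,Y)$ is the law of $t$ given $Y$, which is $m_I$.

The variables $\Psi(Y_j,m_j)$ are uniformly integrable. By Lemma~\ref{ent}, \eqref{LY} and Lemma~\ref{conv},
\[
\E\,\Psi(Y,\tilde m)=\lim_j\sigma(\mu_j)|\lambda_n(\mu_j)|\ge\lambda_+=\sigma(\nu)|\lambda_-|=\E\,\Psi(Y,m_I).
\]
But $\Psi$ is concave in $m$, so Jensen's inequality gives the opposite bound, and it must be an equality. The event that there is exactly one cut contributes to $\Psi$ the term $\int_0^1H(m[0,s])\,h(s)\,ds$. Here $H$ is the binary entropy function and $h>0$ is determined by $Y$. This term is strictly concave in $m$. Therefore $\tilde m=m_I$ almost surely.
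\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Given the arc, draw $n-1$ points independently from its conditional measure. Call them $q^{j,i}$ for $\mu_j$, and $X^i$ for the limit system. Each $q^{j,i}$ has law $\mu_j$.

By Lemma~\ref{span}, for almost every $X$ there is a compact arc of $W(X)$ on which the vectors $J(X',X)\hat e(X')$ are not almost surely confined to a hyperplane. With positive probability $I$ contains this arc. Each new point then has a positive probability of enlarging the span of the previous vectors. So the $J(X^i,X^1)\hat e(X^i)$ are independent with positive probability.

By Lemma~\ref{collapse} and Skorokhod's representation, we may assume that the arcs and the positions of the points converge almost surely. Let $e^{j,i}$ be a unit vector in the line of $\lambda_1$ at $q^{j,i}$. Lemma~\ref{conv} applies to each of the points. It shows that, up to sign, every term of the series \eqref{J} for $J(q^{j,i},q^{j,1})e^{j,i}$ converges in probability. It also gives a geometric bound on the terms, with a constant that is bounded in probability. Hence the sums converge. Independence is an open condition, so for large $j$ these vectors are independent with positive probability.

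The points $q^{j,i}$ almost surely lie in any given set of full measure. So $\mu_j$ is spanning, and Theorem~\ref{crit} applies. For the last statement of the theorem, use the second part of Lemma~\ref{span}, and replace one of the unstable vectors by $v_j$ if necessary.
\end{proof}

\section{One-way coupling}\label{oneway}

Without feedback, passivity need not be assumed.

\begin{corollary}
Let $F_1=G_1=0$, and let $\nu$ be a chaotic measure of \eqref{l84} at $(F,G)=(8,1)$. For small $\eps$ the coupled model has an SRB measure $\mu_\eps$ that projects to $\nu$, and these measures are passive as $\eps\to0$. If no non-zero combination of $1$ and $x$ is degenerate, then $\mu_\eps$ satisfies the Kaplan-Yorke formula for all small $\eps$.
\end{corollary}

\begin{proof}
For any invariant measure of \eqref{l84}, let $\bar x$ and $\bar r$ be the means of $x$ and $y^2+z^2$. The means of $\dot x$ and of $X\cdot\dot X$ vanish, which gives $\bar r=2-\bar x/4$ and $2\bar x\ge\bar r-\sqrt{\bar r}$. If $\bar x\le1/4$, then $\bar r-\sqrt{\bar r}>0.54$, which is impossible. So $1/4<\bar x\le8$ and $\bar r<2$. By compactness, there is a time $t_0$ such that $1/4<\bar x<8.1$ and $\bar r<2$ for averages over any orbit segment of length $t_0$ in the support of $\nu$.

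Let $Q=[2,20]\times[0,0.01]$. On $Q$ we have $f>2.4$. For such averages, the right hand sides of \eqref{T} and \eqref{S} point strictly into $Q$ on its boundary. So for small $\eps$, solutions starting in $Q$ stay close to $Q$ and are back in it after time $t_0$. The Jacobian of the ocean equations is
\[
-\eps\begin{pmatrix}1.98+2.6T-11S&-11T\\1.3S&0.18+1.3T-22S\end{pmatrix}.
\]
Near $Q$ it contracts the norm $|\delta T|+20|\delta S|$ at a rate $c_0\eps$, for some $c_0>0$. Each orbit of the atmosphere therefore carries a unique solution that stays near $Q$ for all time. Let $\mu_\eps$ be the lift of $\nu$ to the graph of these solutions. It has entropy $\lambda_+$, and its exponents are those of $\nu$ together with two negative ones of order $\eps$. Hence it is SRB, and has the right extreme exponents.

The ocean equations averaged over $\nu$ have an equilibrium $(T_*,S_*)$ in $Q$. The deviation from it can be written as $\eps\int_{-\infty}^0\Theta(s)g(X_s)\,ds$, where $g$ has mean zero and $\|\Theta(s)\|+\eps^{-1}\|\Theta'(s)\|=O(e^{c_0\eps s})$. Integrating by parts and using the ergodic theorem, we see that it tends to zero almost surely. So the measures are passive, and Theorem~\ref{model} applies.
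\end{proof}

Finally, consider the linear relaxation equations of \cite{badii},
\begin{equation}\label{filter}
\dot X=L(X),\qquad\dot w=\eps(\psi(X)-\Gamma w),\qquad w\in\R^d,
\end{equation}
where the eigenvalues of $\Gamma$ have positive real parts. The Lorenz-63 model at the classical parameter values has a chaotic measure \cite{tucker,appv}. For that model, the next statement contains no unverified hypothesis.

\begin{corollary}
Let $\nu$ be a chaotic measure of $L$. There is a $C^2$-open and dense set of smooth functions $\psi$ with the following property. For every $\Gamma$ and all sufficiently small $\eps$, the invariant lift of $\nu$ to \eqref{filter} satisfies the Kaplan-Yorke formula, and its dimension is
\[
2+d+\frac{\lambda_+-\eps\operatorname{tr}\Gamma}{|\lambda_-|}.
\]
\end{corollary}

\begin{proof}
Let $\bar\psi=\int\psi\,d\nu$. Take the set of $\psi$ for which $\p(\psi-\bar\psi)$ is non-degenerate for all unit vectors $\p$. It is open and dense by Proposition~\ref{rare}. The lift is carried by the graph $w=\eps\int_{-\infty}^0e^{\eps\Gamma s}\psi(X_s)\,ds$. As above, it is SRB, and $\Gamma w\to\bar\psi$ almost surely. Cut off $L$ and $\psi$ away from the support, and use the coordinates $(X,w/\eps)$. The vector field then tends to $(L,\psi-\bar\psi)$, and the last statement of Theorem~\ref{general} applies.
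\end{proof}

\section{Conclusion}

A passive and sufficiently slow ocean adds almost two to the information dimension of a non-integrable chaotic atmosphere, and the exact amount is given by the Lyapunov exponents. The jump of about two in the Kaplan-Yorke dimension reported in \cite{vov} is then a property of the invariant measure itself. It does not depend on the size of the ocean's fluctuations, and a single forcing signal is enough to produce it.

Some things are left open. We have not proved that the Lorenz-84 model has a chaotic measure at the usual parameter values, that $1$ and $x$ satisfy the non-degeneracy condition, or that the regime with feedback is passive. The non-degeneracy condition involves only exponentially convergent integrals along pairs of orbits, and lends itself to a numerical test. Our proof gives no explicit bound on $\eps$, so it does not decide the case $\eps=10^{-4}$. Nor does it determine the correlation dimension of the unrestricted measure.

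In the intermittent regime described in \cite{vov} the ocean is not expected to be passive. Theorem~\ref{crit} involves no small parameter, and applies there too, to any SRB measure with \eqref{bunch}. Whether the measures of that regime are spanning is a question for further work.

\end{document}
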